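\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\BB}{\mathbb B}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal L^s_{\gamma/2}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Optimal coercivity estimate]{Optimal dependence on the fugacity for the linearized quantum Boltzmann operator without angular cutoff}
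\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a fixed fugacity $\rho<1$, the Dirichlet form of the linearized Boltzmann--Bose operator without angular cutoff is equivalent to the square of the anisotropic norm of the classical theory. Yang and Zhou bounded the constants in this equivalence by powers of $1-\rho$ and asked for the sharp dependence. We determine the order of both optimal constants for all $-3<\gamma\le1$ and $0<s<1$. The two orders never agree, so the classical norm cannot describe the operator uniformly near condensation. We construct an explicit multiscale quantity that does. It is equivalent to the Dirichlet form with constants independent of $\rho$, up to and including the critical value $\rho=1$.
\end{abstract}
\maketitle

\noindent{\sl\small AMS Subject Classification (2020):} 35Q20, 82C40.

\section{Introduction}

In the kinetic theory of Nordheim \cite{No} and Uehling--Uhlenbeck \cite{UU}, the density $F(t,x,v)$ of a Bose gas solves, in normalized units,
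\begin{equation}\label{BBE}
\partial_tF+v\cdot\nabla_xF=\int_{\Sp\times\R^3}B\big(F'F'_*(1+F)(1+F_*)-FF_*(1+F')(1+F'_*)\big)\dd\sigma\dd v_*.
\end{equation}
Stars and primes indicate evaluation at $v_*$ and at $v',v'_*=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma$. This paper concerns the strength of the linearized collision operator as the temperature decreases to the critical temperature of Bose--Einstein condensation.

\subsection{The Boltzmann kernel}
With $\theta$ the angle between $v-v_*$ and $\sigma$, we take
\begin{equation}\label{kernel}
B=|v-v_*|^\gamma\sin^{-2-2s}\tfrac\theta2\,1_{0\le\theta\le\pi/2},\qquad -3<\gamma\le1,\quad0<s<1,
\end{equation}
and we set $\nu:=\gamma+2s\in(-3,3)$. Our results pass to every kernel comparable to \eqref{kernel}. This includes the weak-coupling kernel of the potential $|x|^{-q}$, $1<q<2$, for which $\gamma=2q-5$ and $s=2-q$; see \cite{YZ}. The constants implicit in $\lesssim$ and $\sim$ depend only on $\gamma$ and $s$.

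\subsection{The classical linearized operator}
Let $\mu=e^{-|v|^2/2}$, $W_k=(1+|v|^2)^{k/2}$ and $|f|_{L^2_k}=|W_kf|_{L^2}$. The norm of the classical non-cutoff theory is
\[
|f|^2_{\LL}:=|f|^2_{L^2_{\nu/2}}+|W_{\gamma/2}f|^2_{H^s}+|(1-\Delta_{\Sp})^{s/2}W_{\gamma/2}f|^2_{L^2}.
\]
It is dominated by $|W_{\nu/2}f|^2_{H^s}$, and it is equivalent to $|f|_{H^s}^2$ for functions supported in a fixed ball. Bounded Lipschitz radial functions are multipliers of $\LL$. We write
\[
\mathrm S(\phi):=\phi+\phi_*-\phi'-\phi'_*,\qquad \mathrm dV:=\mathrm d\sigma\dd v_*\dd v,\qquad \cP:=\mathrm{span}\{1,v_1,v_2,v_3,|v|^2\}.
\]

The spectral gap of the classical operator was estimated constructively in \cite{BM,MS}. Two-sided estimates are due to Alexandre--Morimoto--Ukai--Xu--Yang \cite{AMUXY} and Gressman--Strain \cite{GS}, and explicit norms were obtained in \cite{AHL,HZ}. We use these results in the form recorded in \cite[Lemma 1.1]{YZ}. The projection onto $\mu^{1/2}\cP$ is bounded on $\LL$, so we may replace it by a minimum.

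\begin{lem}\label{classical}
If $\mu^{1/2}\phi\in\LL$, then
\[
\int B\mu\mu_*\mathrm S^2(\phi)\dd V\sim\min_{p\in\cP}|\mu^{1/2}(\phi-p)|^2_{\LL}.
\]
\end{lem}

This is the only result from kinetic theory on which our proofs rely.

\subsection{Equilibrium and the linearized quantum operator}
The equilibrium of \eqref{BBE} with fugacity $\rho$ is $\rho\mu/(1-\rho\mu)$. Set
\[
N=N_\rho:=\frac{\mu^{1/2}}{1-\rho\mu},\qquad \cD_\rho(\phi):=\int BNN_*N'N'_*\,\mathrm S^2(\phi)\dd V,\qquad0\le\rho\le1.
\]
Thus $\cD_0$ is the form in Lemma \ref{classical}. Perturbing the equilibrium by $\rho^{1/2}Nf$ produces a symmetric operator $\mathcal L^\rho$ with
\begin{equation}\label{form}
\langle\mathcal L^\rho f,f\rangle=\frac\rho4\,\cD_\rho(f/N).
\end{equation}
We take \eqref{form} as the meaning of its left-hand side for $f\in\LL$. For $0<\rho<1$, the null space is $N\cP$, and $\mathbb P_\rho$ denotes the $L^2$-orthogonal projection onto it.

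Perturbative solutions were constructed at a fixed fugacity for cutoff kernels in \cite{BJY,OW}, and at small fugacity for non-cutoff kernels in \cite{Zh}. For the related isotropic wave kinetic equation, a spectral gap at each nonzero chemical potential is proved in \cite{EM}. The work closest to ours is that of Yang and Zhou \cite[Theorem 1.1]{YZ}. For $-3<\gamma\le0$ they proved
\begin{equation}\label{YZ}
\rho(1-\rho)^{13\cdot2^n-3}|(\mathbb I-\mathbb P_\rho)f|^2_{\LL}\lesssim\langle\mathcal L^\rho f,f\rangle\lesssim\rho(1-\rho)^{-4}|(\mathbb I-\mathbb P_\rho)f|^2_{\LL},
\end{equation}
where $n=-1$ if $\nu\ge0$ and $n=\lfloor-\nu/s\rfloor$ otherwise. In \cite[Remark 1.3]{YZ} they asked for a sharp estimate with the same function of $1-\rho$ on both sides. We know of no earlier improvement of \eqref{YZ}.

\subsection{Main results}
Define $\kappa:=\frac12\max\{1,1-\gamma-2s\}$ and
\[
h(\rho):=\begin{cases}
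1,& s<\frac12,\ \text{ or }\ s=\frac12\text{ and }\gamma<0,\\[2pt]
\big(\log\log\frac{e^2}{1-\rho}\big)^{-1},& s=\frac12\text{ and }\gamma=0,\\[2pt]
\big(\log\frac e{1-\rho}\big)^{-1},& s=\frac12\text{ and }\gamma>0,\\[2pt]
(1-\rho)^{s-\frac12},& s>\frac12.
\end{cases}
\]

\begin{thm}\label{main}
Let $-3<\gamma\le1$ and $0<s<1$. There are $\lambda_0,C_0>0$, depending only on $\gamma,s$, such that for all $0<\rho<1$ and $f\in\LL$,
\begin{equation}\label{sharp}
\lambda_0\,\rho\,h(\rho)|(\mathbb I-\mathbb P_\rho)f|^2_{\LL}\le\langle\mathcal L^\rho f,f\rangle\le C_0\,\rho(1-\rho)^{-\kappa}|(\mathbb I-\mathbb P_\rho)f|^2_{\LL}.
\end{equation}
Both bounds are optimal: uniformly in $0<\rho<1$,
\[
\inf_{0\ne f\perp N\cP}\frac{\langle\mathcal L^\rho f,f\rangle}{|f|^2_{\LL}}\sim\rho\,h(\rho),\qquad
\sup_{0\ne f\perp N\cP}\frac{\langle\mathcal L^\rho f,f\rangle}{|f|^2_{\LL}}\sim\rho(1-\rho)^{-\kappa}.
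\]
\end{thm}

Since $h\lesssim1$ and $\kappa\ge\frac12$, an estimate of the kind proposed in \cite[Remark 1.3]{YZ} holds for no pair $(\gamma,s)$. To obtain matching bounds one has to change the norm. Put
\[
\eps:=(1-\rho)^{1/2},\qquad r_j:=2^{-j},
\]
and let $J\ge1$ be the integer with $r_J<\eps\le2r_J$. For $\rho=1$ we set $J=\infty$. Define
\[
\beta(r):=\int_r^2\tau^{\nu-2}\dd\tau,\qquad\omega(E):=E^{\frac{\nu-3}2}(1+E^2)e^{-E/2},\qquad\Theta(z):=\min\{z^2,z^{2s}\}.
\]
Let $\BB_r:=\{|v|<r\}$, and let $Y_l^m$ be the real orthonormal spherical harmonics. We use the Gagliardo seminorm and the harmonic coefficients in the energy variable,
\[
[\psi]_U^2:=\iint_{U\times U}\frac{(\psi(v)-\psi(w))^2}{|v-w|^{3+2s}}\dd v\dd w,\qquad\psi_l^m(E):=\int_{\Sp}\psi(\sqrt E\sigma)Y_l^m(\sigma)\dd\sigma.
\]
For $0<r\le1$, the seminorm at scale $r$ is $\|\psi\|_r^2:=\cB_r(\psi)+\cA_r(\psi)+\cR_r(\psi)$. Its ball, angular and radial parts are
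\begin{align*}
\cB_r(\psi)&:=r^{-4}\beta(r)[\psi]^2_{\BB_{5r}},\\
\cA_r(\psi)&:=r^{-1-2s}\sum_{l,m}\int_{r^2}^\infty\Theta\Big(\frac{lr}{\sqrt E}\Big)\psi_l^m(E)^2\,\omega(E)\dd E,\\
\cR_r(\psi)&:=r^{2s-1}\sum_{l,m}\int_{r^2}^\infty\int_0^{r^2}\frac{(\psi_l^m(E+z)-\psi_l^m(E))^2}{z^{1+2s}}\,\omega(E)\dd z\dd E.
\end{align*}

\begin{thm}\label{exact}
Let $-3<\gamma\le1$ and $0<s<1$. For all $0<\rho\le1$ and all $\phi$ with $\mu^{1/2}\phi\in\LL$,
\begin{equation}\label{multi}
\cD_\rho(\phi)\sim\inf_{p\in\cP}|\mu^{1/2}(\phi-p)|^2_{\LL}+\sum_{j=0}^J\inf_{p\in\cP}\|\phi-p\|^2_{r_j}.
\end{equation}
When $\rho=1$, both sides may be infinite.
\end{thm}

The fugacity enters the right-hand side only through the number $J$ of scales. Apart from two exceptional cases, the same collision invariant can be subtracted at every scale.

\begin{cor}\label{single}
The equivalence
\begin{equation}\label{onep}
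\cD_\rho(\phi)\sim\inf_{p\in\cP}\Big(|\mu^{1/2}(\phi-p)|^2_{\LL}+\sum_{j=0}^J\|\phi-p\|^2_{r_j}\Big),\quad\text{uniformly in }0<\rho<1,
\end{equation}
fails if $\gamma=-2$, and it fails if $\gamma=0$ and $s<\frac12$. It holds for all other pairs $(\gamma,s)$ in \eqref{kernel}.
\end{cor}

\begin{rmk}
For the potential $|x|^{-q}$ we have $\nu=-1$. The upper exponent $-4$ in \eqref{YZ} becomes $-1$. The lower exponent, which is at least $23$ in \eqref{YZ} and tends to infinity as $q\to2$, becomes $\max\{\frac32-q,0\}$.
\end{rmk}

\begin{rmk}
The factor $h$ comes from the single mode $N$. By \eqref{L2gap} and \eqref{modN} below, every $f\perp N\cP$ satisfies
\[
\rho|f|^2_{L^2_{\nu/2}}+\rho\inf_{a\in\R}|f-aN|^2_{\LL}\lesssim\langle\mathcal L^\rho f,f\rangle,
\]
with no loss in $1-\rho$ for any $(\gamma,s)$.
\end{rmk}

\begin{rmk}
Slow particles raise the angular order of the operator. Fix a nonzero $\chi\in C_c^\infty(1,2)$ and let $\phi=\chi(|v|)Y_l^0(v/|v|)$ with $2\le l\le1/\eps$. Subtracting $p$ cannot decrease the angular parts in \eqref{multi}, and for $p=0$ the other parts add up to $O(l^{2s})$. Hence, with constants depending also on $\chi$,
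\[
\cD_\rho(\phi)\sim\sum_{j=0}^Jr_j^{-1-2s}\Theta(lr_j)\sim
\begin{cases}l^{1+2s},&s<\frac12,\\ l^2\log\frac e{l\eps},&s=\frac12,\\ \eps^{1-2s}l^2,&s>\frac12.\end{cases}
\]
The classical value is $\cD_0(\phi)\sim l^{2s}$.
\end{rmk}

The proofs rest on three ideas.
\begin{enumerate}
\item Yang and Zhou compare $\cD_\rho$ with the classical form at temperature one. We compare it with the classical forms at all the temperatures $r_j^2$ at once. This gives one collision invariant $p_j$ for each scale.
\item In Carleman-type coordinates, a collision between two slow particles is the difference of two collisions with a common faster particle. Passing through an auxiliary collision is an idea used by Baranger--Mouhot \cite{BM}. Here it produces the factor $\beta$. The same slow--fast collisions give $\cA_r$ and $\cR_r$.
\item Discrete Hardy inequalities connect the polynomials $p_j$. The angular diffusion controls their linear parts. Their constant parts are fixed by the condition $f\perp N$, and the cost of this last step is exactly $1/h$.
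\end{enumerate}
Theorem \ref{exact}, Theorem \ref{main} and Corollary \ref{single} are proved in Sections \ref{sec2}, \ref{sec3} and \ref{sec4} respectively.

\section{Proof of Theorem \ref{exact}}\label{sec2}

Since $N_\rho$ increases with $\rho$, the case $\rho=1$ follows from the case $\rho<1$ by monotone convergence. From now on $0<\rho<1$ and $\mu^{1/2}\phi\in\LL$. Sums over $j$ run from $0$ to $J$ unless stated otherwise. We have $N=\mu^{1/2}G$, where
\begin{equation}\label{G}
G:=(1-\rho\mu)^{-1}=(1-\mu+\eps^2\mu)^{-1}\sim1+(\eps+|v|)^{-2}.
\end{equation}
Write $\beta_j:=\beta(r_j)$. For $0<r\le1$ and fixed $c>0$,
\begin{equation}\label{beta}
\int_{x\in\R^2,\,|x|\ge cr}\omega(|x|^2)\dd x\sim\beta(r)\gtrsim1+r^{\nu-1},\qquad\beta_j\sim\sum_{i=0}^jr_i^{\nu-1}.
\end{equation}
Moreover, $\beta_{j-1}\le\beta_j\lesssim\beta_{j-1}$, and $\omega(E+z)\sim\omega(E)$ whenever $0\le z\lesssim\min\{E,1\}$.

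\subsection{A representation of the Dirichlet form}
Let $u=(v-v_*)/|v-v_*|$ and $\sigma=u-2(u\cdot n)n$ with $n\in\Sp$. Then $v'=v-((v-v_*)\cdot n)n$ and $\sin\frac\theta2=|u\cdot n|$, and $\mathrm d\sigma$ is the image of the measure $2|u\cdot n|\dd n$. Decomposing $v$ and $v_*$ along $n$ gives
\[
v=x+tn,\quad v'=x+t'n,\quad v_*=y+t'n,\quad v'_*=y+tn,\qquad x,y\in n^\perp,\quad t,t'\in\R.
\]
Set
\[
\mathrm d\Lambda:=|t-t'|^{-1-2s}\dd t\dd t'\dd n,\qquad\delta\psi(x):=\psi(x+tn)-\psi(x+t'n).
\]
In these variables,
\begin{equation}\label{carleman}
B\dd V=2|v-v_*|^{\nu+1}1_{|t-t'|\le|x-y|}\dd x\dd y\dd\Lambda,\qquad\mathrm S(\psi)=\delta\psi(x)-\delta\psi(y).
\end{equation}
On the support of this measure $|v-v_*|\sim|x-y|$. The energy of the collision is
\[
\mathsf E:=|v|^2+|v_*|^2=|x|^2+|y|^2+t^2+t'^2.
\]
Polar coordinates for $v'-v$ give
\begin{equation}\label{lines}
\int1_{v,v'\in U}\,(\delta\psi(x))^2\dd x\dd\Lambda=2[\psi]^2_U.
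\end{equation}
For $|x|\le4r$ we have $r^{-2}\omega(r^2+|x|^2)\sim r^{\nu-5}\lesssim r^{-4}\beta(r)$. Therefore
\begin{equation}\label{near}
r^{-2}\int_{|t|,|t'|\le r}\int_{|x|\le4r}\omega(r^2+|x|^2)(\delta\psi(x))^2\dd x\dd\Lambda\lesssim\cB_r(\psi).
\end{equation}
The corresponding integral away from the origin is
\[
\cT_r(\psi):=r^{-2}\int_{|t|,|t'|\le r}\int_{|x|\ge r}\omega(|x|^2)(\delta\psi(x))^2\dd x\dd\Lambda.
\]

\begin{lem}\label{segments}
For $0<r\le1$, we have $\cT_r(\psi)\lesssim\cA_r(\psi)+\cR_r(\psi)\lesssim\cT_{r/2}(\psi)$.
\end{lem}

\begin{proof}
We first note that the Legendre polynomials satisfy
\begin{equation}\label{legendre}
1+P_l(\cos\vartheta)\sim1,\qquad1-P_l(\cos\vartheta)\sim\min\{1,l^2\vartheta^2\},\qquad0\le\vartheta\le\pi/2.
\end{equation}
For $l\vartheta\le\pi/2$, use $P_l(\cos\vartheta)=\sum_{k=0}^lc_k\cos k\vartheta$, where $c_k\ge0$, $\sum c_k=1$ and $\sum k^2c_k=l(l+1)/2$. For $l\vartheta\ge\pi/2$, Bernstein's inequality gives $|P_l(\cos\vartheta)|\le(2/(\pi l\sin\vartheta))^{1/2}\le(2/\pi)^{1/2}$. See \cite[\S4.9 and Theorem 7.3.3]{Sz} for these two facts.

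By symmetry we may restrict $\cT_r$ to $|t|\le|t'|$. Put $E=|x|^2+t^2$ and $z=t'^2-t^2$, so that $|v|^2=E$ and $|v'|^2=E+z$. As $|t|,|t'|\le|x|$, the angle between $v$ and $v'$ satisfies
\[
\vartheta=\Big|\arctan\frac t{|x|}-\arctan\frac{t'}{|x|}\Big|\le\frac\pi2,\qquad\vartheta\sim\frac{|t-t'|}{\sqrt E}.
\]
By the Funk--Hecke formula, the average of $(\delta\psi(x))^2$ over the orthonormal pairs $(n,x/|x|)$ equals $\frac1{4\pi}\sum_{l,m}(a^2+b^2-2Pab)$. Here $a=\psi_l^m(E)$, $b=\psi_l^m(E+z)$ and $P=P_l(\cos\vartheta)$. By \eqref{legendre},
\[
a^2+b^2-2Pab=\tfrac{1+P}2(a-b)^2+\tfrac{1-P}2(a+b)^2\sim(a-b)^2+\min\{1,l^2\vartheta^2\}a^2.
\]
Hence $\cT_r(\psi)$ is comparable to
\begin{equation}\label{Tr}
r^{-2}\iint_{|t|\le|t'|\le r}\frac{\mathrm dt\dd t'}{|t-t'|^{1+2s}}\int_{r^2+t^2}^\infty\sum_{l,m}\Big((a-b)^2+\min\Big\{1,\frac{l^2|t-t'|^2}E\Big\}a^2\Big)\omega(E)\dd E.
\end{equation}
For $\xi\ge0$, direct integration gives
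\[
\iint_{|t|\le|t'|\le r}\frac{\min\{1,\xi^2|t-t'|^2\}}{|t-t'|^{1+2s}}\dd t\dd t'\sim r^{1-2s}\Theta(r\xi).
\]
Using $k=t+t'$ as a second variable, we find that the image of $|t-t'|^{-1-2s}\dd t\dd t'$ under $(t,t')\mapsto z$ has density
\[
\tfrac12z^{-1-2s}\int_{|k|+z/|k|\le2r}|k|^{2s}\dd k.
\]
This density is $\lesssim(r/z)^{1+2s}1_{z\le r^2}$, and it is $\gtrsim(r/z)^{1+2s}$ for $z\le r^2/2$.

Lowering the limit $r^2+t^2$ in \eqref{Tr} to $r^2$ now proves the first inequality. For the second, write \eqref{Tr} at scale $r/2$ and raise the limit to $r^2$. This controls $\cA_r$ and the part of $\cR_r$ with $z\le r^2/8$. Dividing each increment $z\le r^2$ into eight equal steps controls all of $\cR_r$.
\end{proof}

\subsection{Lower bound}
With $\zeta:=(|y|^2+t^2+t'^2)^{1/2}$, we measure the slow--fast collisions by
\[
\cK_r(\psi):=r^{-4}\int1_{\zeta\le1}\,1_{|x|\ge4\max\{\zeta,r\}}\Big(1+\frac\zeta r\Big)^{-5}\omega(|x|^2)\big(\delta\psi(x)-\delta\psi(y)\big)^2\dd x\dd y\dd\Lambda.
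\]
Adding an element of $\cP$ to $\psi$ does not change $\cK_r(\psi)$.

\begin{lem}\label{far}
We have $\sum_j\cK_{r_j}(\psi)\lesssim\cD_\rho(\psi)$ and $\cK_1(\psi)\lesssim\cD_0(\psi)$. Moreover, for $0<r\le1$,
\begin{equation}\label{decouple}
\|\psi\|_r^2\lesssim\cK_r(\psi)+\cB_r(\psi).
\end{equation}
\end{lem}

\begin{proof}
On the domain of $\cK_{r_j}$ we have $|t-t'|\le|x-y|\sim|x|$ and $\mu\mu_*\sim e^{-|x|^2/2}$. By \eqref{G}, also $GG'\sim1+|x|^{-4}$. Thus $\omega(|x|^2)\sim|x-y|^{\nu+1}\mu\mu_*GG'$. In addition,
\[
\sum_jr_j^{-4}(1+\zeta/r_j)^{-5}\lesssim(\eps+\zeta)^{-4}\lesssim G_*G'_*.
\]
The first assertion follows from \eqref{carleman}. So does the second, since $GG'\sim1$ when $|x|\ge4$.

By Lemma \ref{segments} and \eqref{near}, to prove \eqref{decouple} it is enough to bound the part of $\cT_{r/2}(\psi)$ with $|x|\ge4r$. Average the inequality
\[
(\delta\psi(x))^2\le2\big(\delta\psi(x)-\delta\psi(y)\big)^2+2(\delta\psi(y))^2
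\]
over the disc $|y|\le r/2$, on which $\zeta\le r$. The first term contributes at most $C\cK_r(\psi)$. By \eqref{beta} and \eqref{lines}, the second contributes at most $Cr^{-4}\beta(r)[\psi]^2_{\BB_r}$.
\end{proof}

The next lemma contains the lower bound in \eqref{multi}. For later use it also controls
\[
\cY_j(\psi):=r_j^{-1-2s}|\psi(r_j\,\cdot)|^2_{H^s(\BB_5)}=r_j^{-4}[\psi]^2_{\BB_{5r_j}}+r_j^{-4-2s}|\psi|^2_{L^2(\BB_{5r_j})}.
\]

\begin{lem}\label{lower}
There are $p_0,\dots,p_J\in\cP$ such that
\begin{equation}\label{pj}
|\mu^{1/2}(\phi-p_0)|^2_{\LL}+\sum_j\Big(\beta_j\cY_j(\phi-p_j)+\|\phi-p_j\|^2_{r_j}\Big)\lesssim\cD_\rho(\phi).
\end{equation}
\end{lem}

\begin{proof}
Fix $j$ and write $r=r_j$. Set
\[
\cH_j:=r^{-8}\int Be^{-\mathsf E/(2r^2)}\mathrm S^2(\phi)\dd V=r^{\gamma-2}\cD_0(\phi(r\,\cdot)).
\]
The function $\mu^{1/2}\phi(r\,\cdot)=\mu^{(1-r^2)/2}(\mu^{1/2}\phi)(r\,\cdot)$ belongs to $\LL$. Choose $p_j$ so that $p_j(r\,\cdot)$ is a minimizer in Lemma \ref{classical} for $\phi(r\,\cdot)$. Then
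\begin{equation}\label{YH}
|\mu^{1/2}(\phi-p_0)|^2_{\LL}\lesssim\cD_0(\phi)\le\cD_\rho(\phi),\qquad\cY_j(\phi-p_j)\lesssim r^{1-\nu}\cH_j.
\end{equation}

Let $\widetilde\cH_j$ be the integral defining $\cH_j$ with the extra factor $\min\{\mathsf E,1\}/r^2$. We have
\[
\sum_jr_j^{-10}\min\{\mathsf E,1\}e^{-\mathsf E/(2r_j^2)}\lesssim e^{-\mathsf E/2}\big(1+(\eps^2+\mathsf E)^{-4}\big)\lesssim NN_*N'N'_*,
\]
because each of the four speeds is at most $\sqrt{\mathsf E}$. Hence $\sum_j\widetilde\cH_j\lesssim\cD_\rho(\phi)$. We claim that
\begin{equation}\label{aux}
r^{1-\nu}\beta_j\cH_j\lesssim\cK_r(\phi)+\widetilde\cH_j.
\end{equation}

By \eqref{beta}, the left-hand side is comparable to $\sum_R(R/r)^{\nu-1}\cH_j$, where $R$ runs over $r_0,\dots,r_j$. For each $R$, split $\cH_j=\cH_j^{\le R}+\cH_j^{>R}$ according to whether $\mathsf E\le R^2$. Since $\nu-1<2$,
\[
\sum_{R:\,R^2<\mathsf E}(R/r)^{\nu-1}\lesssim\min\{\mathsf E,1\}/r^2.
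\]
So the terms $\cH_j^{>R}$ contribute at most $C\widetilde\cH_j$.

In $\cH_j^{\le R}$, use \eqref{carleman} and call the two planar variables $y$ and $\tilde y$. For every $x\in n^\perp$,
\[
\big(\delta\phi(\tilde y)-\delta\phi(y)\big)^2\le2\big(\delta\phi(x)-\delta\phi(y)\big)^2+2\big(\delta\phi(x)-\delta\phi(\tilde y)\big)^2.
\]
Integrate this against $\omega(|x|^2)\dd x$ over the annulus $4R\le|x|<8R$, whose mass is $\sim R^{\nu-1}$. By symmetry it suffices to treat the first term on the right. There $\max\{\zeta,r\}\le R\le1$, and since $\nu+1>-2$,
\[
\int_{n^\perp}|y-\tilde y|^{\nu+1}e^{-(\zeta^2+|\tilde y|^2)/(2r^2)}\dd\tilde y\lesssim r^{\nu+3}(1+\zeta/r)^{-5}.
\]
Thus $(R/r)^{\nu-1}\cH_j^{\le R}$ is bounded by a constant times the part of $\cK_r(\phi)$ with $4R\le|x|<8R$. These annuli are disjoint, which proves \eqref{aux}.

From \eqref{YH}, \eqref{aux} and Lemma \ref{far} we get $\sum_j\beta_j\cY_j(\phi-p_j)\lesssim\cD_\rho(\phi)$. Finally $\cB_{r_j}\le\beta_j\cY_j$, so \eqref{decouple} bounds the remaining sum in \eqref{pj}.
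\end{proof}

\subsection{Upper bound}

\begin{proof}[Proof of Theorem \ref{exact}]
In view of Lemma \ref{lower}, it remains to show that for arbitrary $p_0,\dots,p_J\in\cP$,
\[
\cD_\rho(\phi)\lesssim M:=|\mu^{1/2}(\phi-p_0)|^2_{\LL}+\sum_{j=1}^J\|\phi-p_j\|^2_{r_j}.
\]
The seminorms $\|\cdot\|_r$ vanish on constants. We may therefore assume that $\phi-p_j$ has mean zero on $\BB_{r_j}$ for $j\ge1$.

\smallskip\noindent{\it Step 1: A weighted $L^2$ estimate.} We show that
\begin{equation}\label{Ij}
\sum_jI_j\lesssim M,\qquad I_j:=\beta_jr_j^{-2-2s}\int_{\BB_{r_j}}G\,(\phi-p_j)^2\dd v.
\end{equation}
Let $e_j:=|(\phi-p_j)(r_j\,\cdot)|_{L^2(\BB_1)}$. The fractional Poincar\'e inequality gives $\sum_j\beta_jr_j^{-1-2s}e_j^2\lesssim M$. All norms on $\cP$ are equivalent, so $\sup_{\BB_{r_i}}|p_i-p_{i-1}|\lesssim e_i+e_{i-1}$. Therefore $|(\phi-p_j)(r_k\,\cdot)|_{L^2(\BB_1)}\lesssim\sum_{i=j}^ke_i$ for $k\ge j$. On $\BB_{r_j}$ we have $G\lesssim\sum_{k=j}^Jr_k^{-2}1_{\BB_{r_k}}$, and hence
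\[
\int_{\BB_{r_j}}G\,(\phi-p_j)^2\dd v\lesssim\sum_{k=j}^Jr_k(k-j+1)\sum_{i=j}^ke_i^2\lesssim r_j\sum_{i=j}^Je_i^2.
\]
Since $\sum_{j\le i}\beta_jr_j^{-1-2s}\lesssim\beta_ir_i^{-1-2s}$, this gives \eqref{Ij}.

\smallskip\noindent{\it Step 2: Partition of the collisions.}
In the variables \eqref{carleman}, the integrand of $\cD_\rho$ is invariant under $x\leftrightarrow y$ and under $t\leftrightarrow t'$. We restrict it to $|y|\le|x|$ and $|t'|\le|t|$. Then $|t-t'|\le2|x|$, so that
\[
|v_*|\le|v'_*|\le|v|\le3|v'|.
\]
Let $Z_0=\{|v'_*|>\frac12\}$, $Z_J=\{|v'_*|\le r_J\}$, and $Z_j=\{r_j/2<|v'_*|\le r_j\}$ for $0<j<J$. On $Z_j$ we write $r=r_j$ and $\psi=\phi-p_j$, and we use $\mathrm S(\phi)=\mathrm S(\psi)$. By \eqref{G},
\begin{equation}\label{weights}
G'_*\lesssim r^{-2},\qquad GG'\lesssim1+(r+|x|)^{-4}\qquad\text{on }Z_j.
\end{equation}
A collision in $Z_j$ is called \emph{unbalanced} if $j<J$ and $|v_*|<r/4$, and \emph{balanced} otherwise. Balanced collisions satisfy $G_*\lesssim r^{-2}$. Since $|t-t'|=|v_*-v_*'|$, unbalanced ones satisfy
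\begin{equation}\label{unbal}
|y|,|t'|<r/4\le|t-t'|\le|x-y|\le2|x|\le4|x-y|.
\end{equation}
For them $G_*\lesssim(|y|^2+t'^2)^{-1}$, so that
\begin{equation}\label{Gstar}
\int G_*\dd y\lesssim\log\Big(1+\frac{r^2}{t'^2}\Big),\qquad
\iint G_*\dd t'\dd n\lesssim\int_{\Sp}\frac{\mathrm dn}{|v'_*\times n|}\lesssim\frac1{|v'_*|}.
\end{equation}
In the second estimate $v'_*$ is held fixed, and we used $|y|=|v_*'\times n|$.

\smallskip\noindent{\it Step 3: Balanced collisions.}
Those in $Z_0$ contribute at most $C\cD_0(\phi)\lesssim M$, by Lemma \ref{classical}. For $j\ge1$, put $w(x)=(1+(r+|x|)^{-4})e^{-|x|^2/2}$. By \eqref{weights}, the contribution of $Z_j$ is at most a constant times
\[
r^{-4}\int_{|y|,|t|,|t'|\le r}|x-y|^{\nu+1}w(x)\big((\delta\psi(x))^2+(\delta\psi(y))^2\big)\dd x\dd y\dd\Lambda.
\]
Because $\nu+1>-2$,
\[
w(x)\int_{|y|\le r}|x-y|^{\nu+1}\dd y\lesssim r^2\omega(r^2+|x|^2),\qquad\sup_{|y|\le r}\int|x-y|^{\nu+1}w(x)\dd x\lesssim\beta_j.
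\]
By \eqref{lines}, \eqref{near} and Lemma \ref{segments}, the contribution is $\lesssim\cT_r(\psi)+\cB_r(\psi)\lesssim\|\psi\|_r^2$.

\smallskip\noindent{\it Step 4: Unbalanced collisions with $j\ge1$.}
By \eqref{weights} and \eqref{unbal}, they contribute at most a constant times
\[
r^{-3-2s}\int\omega(|x|^2)\,G_*\big((\delta\psi(x))^2+\psi_*^2+(\psi'_*)^2\big)\dd x\dd y\dd t\dd t'\dd n,
\]
where $|x|\ge r/8$, $|v_*|<r/4$ and $r/2<|v'_*|\le r$.

For the term $\psi_*^2$, integrating in $x$ and $t$ gives at most $CI_j$. For the term $(\psi'_*)^2$, integrate in $x$ and use the second estimate in \eqref{Gstar}. This gives at most $C\beta_jr^{-4-2s}|\psi|^2_{L^2(\BB_r)}\lesssim I_j$.

For the term $(\delta\psi(x))^2$, use the first estimate in \eqref{Gstar} together with
\[
r^{-1-2s}\iint_{(-r,r)^2}\log\Big(1+\frac{r^2}{t'^2}\Big)(g(t)-g(t'))^2\dd t\dd t'\lesssim\iint_{(-r,r)^2}\frac{(g(t)-g(t'))^2}{|t-t'|^{1+2s}}\dd t\dd t'.
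\]
To check this inequality, scale to $r=1$ and subtract the mean of $g$. It then follows from H\"older's inequality, the embedding of $H^s(-1,1)$ into some $L^q$ with $q>2$, and the Poincar\'e inequality. Taking $g(t)=\psi(x+tn)$ bounds this term by $C(\cT_r(\psi)+\cB_r(\psi))\lesssim\|\psi\|_r^2$.

\smallskip\noindent{\it Step 5: Unbalanced collisions with $j=0$.}
Here $|t|\ge\frac14$ because $|v_*'|>\frac12$, and \eqref{unbal} gives
\[
|v|\sim|v'|\sim|x|\sim|x-y|\gtrsim|t-t'|\sim|t|\sim|v'_*|\gtrsim1.
\]
The contribution is at most a constant times
\[
\int|t|^{-1-2s}|x|^{\nu+1}e^{-(|x|^2+t^2)/2}\,G_*\big(\psi^2+(\psi')^2+(\psi'_*)^2+\psi_*^2\big)\dd x\dd y\dd t\dd t'\dd n.
\]
In each of the four terms we hold the argument of $\psi$ fixed and integrate in the other variables.
\begin{itemize}
\item For $\psi^2$, use $\int_{\BB_1}G\dd v\lesssim1$ and $\int_{|v\cdot n|\ge1/4}|v\cdot n|^{-1-2s}\dd n\lesssim|v|^{-1}$.
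\item For $(\psi')^2$, use $e^{-|x|^2/2}\sim\mu'$, the first estimate in \eqref{Gstar}, and $\int\log(1+(v'\cdot n)^{-2})\dd n\lesssim|v'|^{-1}$.
\item For $(\psi'_*)^2$, use $e^{-t^2/2}\sim\mu'_*$ and the second estimate in \eqref{Gstar}. The integral over $|x|\gtrsim|v'_*|$ decays faster than any power of $|v'_*|$.
\end{itemize}
Each of these three terms is thus $\lesssim|\mu^{1/2}\psi|^2_{L^2_{\nu/2}}\le M$. The term $\psi_*^2$ is $\lesssim I_0$. Summing over $j$ and using \eqref{Ij} proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

We begin by expressing the norm of $N\phi$ in terms of the same scales. The combination of the Gagliardo seminorm with Hardy's inequality follows \cite[Lemma 2.1]{YZ}.

\begin{lem}\label{norm}
We have $|N\phi|^2_{\LL}\sim|\mu^{1/2}\phi|^2_{\LL}+\sum_j\cY_j(\phi)$. In particular, $|N|^2_{\LL}\sim\eps^{-1-2s}$.
\end{lem}

\begin{proof}
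Let $f=N\phi$. Uniformly in $\rho$, the function $1/G$ is bounded and Lipschitz on $\R^3$, and so is $G$ outside $\BB_1$. A radial cutoff therefore gives $|f|^2_{\LL}\sim|\mu^{1/2}\phi|^2_{\LL}+|f|^2_{H^s(\BB_5)}$.

Put $d(v)=\eps+|v|$. On $\BB_5$ we have $N^{-1}\sim d^2$ and $|\nabla N^{-1}|\lesssim d$. Summing geometric series,
\[
\sum_j\cY_j(\phi)\sim\iint_{|w|\le|v|<5}\frac{(\phi(v)-\phi(w))^2}{d(v)^4|v-w|^{3+2s}}\dd v\dd w+\int_{\BB_5}d^{-2s}f^2\dd v.
\]
For $|w|\le|v|<5$,
\[
\phi(v)-\phi(w)=N^{-1}(v)(f(v)-f(w))+O\big(d(v)|v-w||f(w)|\big).
\]
Splitting at $|v-w|=d(w)$ and using $d(v)\ge\max\{d(w),|v-w|/2\}$, we find
\[
\int_{|v|\ge|w|}d(v)^{-2}|v-w|^{-1-2s}\dd v\lesssim d(w)^{-2s}.
\]
Hence $\sum_j\cY_j(\phi)\sim[f]^2_{\BB_5}+\int_{\BB_5}d^{-2s}f^2\dd v$. This is comparable to $|f|^2_{H^s(\BB_5)}$ by Hardy's inequality $\int_{\BB_5}|v|^{-2s}f^2\dd v\lesssim|f|^2_{H^s(\BB_5)}$.
\end{proof}

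We also need a discrete Hardy inequality. Suppose that positive weights decay geometrically, in the sense that $w_j/w_i\lesssim2^{-c(j-i)}$ for $i\le j$ and some $c>0$. Then
\begin{equation}\label{hardy}
\sum_jw_j|u_j-u_k|^2\lesssim\sum_{j=1}^Jw_j|u_j-u_{j-1}|^2
\end{equation}
with $k=0$. If instead $1/w_j$ decays geometrically, then \eqref{hardy} holds with $k=J$. Both statements follow by telescoping and Young's convolution inequality.

The function $h$ arises from
\[
\Sigma:=\sum_j\frac{r_j^{2s-1}}{\beta_j}\gtrsim1.
\]
If $s<\frac12$, then $\Sigma\lesssim\eps^{2s-1}$. If $s>\frac12$, then $\Sigma\sim1$. If $s=\frac12$, then $\beta_j$ is comparable to $r_j^\gamma$, $j+1$ or $1$ according as $\gamma<0$, $\gamma=0$ or $\gamma>0$. Correspondingly $\Sigma\sim1$, $\log(J+2)$ or $J$. In every case,
\begin{equation}\label{hSigma}
1+\eps^{1-2s}\Sigma\sim1/h(\rho).
\end{equation}

\subsection{Lower bound}

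\begin{proof}[Proof of Theorem \ref{main}]
We may assume $f=N\phi\perp N\cP$. Write $D=\cD_\rho(\phi)$, and let $p_j=a_j+b_j\cdot v+c_j|v|^2$ be given by Lemma \ref{lower}. Observe that $\cY_j\lesssim\cY_{j-1}$ and
\begin{equation}\label{Yp}
\cY_j(a+b\cdot v+c|v|^2)\sim r_j^{-1-2s}(a^2+r_j^2|b|^2+r_j^4c^2).
\end{equation}
So \eqref{pj} implies
\begin{equation}\label{incr}
\sum_{j=1}^J\beta_jr_j^{-1-2s}\big(|a_j-a_{j-1}|^2+r_j^2|b_j-b_{j-1}|^2+r_j^4|c_j-c_{j-1}|^2\big)\lesssim D.
\end{equation}
Since $\beta_j\gtrsim1$, three applications of \eqref{hardy} give
\begin{equation}\label{abc}
\sum_j\big(\beta_jr_j^{-1-2s}|a_j-a_J|^2+r_j|b_j-b_0|^2+r_j^{3-2s}|c_j-c_0|^2\big)\lesssim D.
\end{equation}

\smallskip\noindent{\it Step 1: A uniform $L^2$ estimate.}
Let $p=a_J+b_0\cdot v+c_0|v|^2$. By \eqref{pj}, \eqref{Yp} and \eqref{abc},
\[
|\mu^{1/2}(\phi-p)|^2_{\LL}\lesssim D,\qquad|N(\phi-p)|^2_{L^2(\BB_5)}\lesssim\sum_jr_j^{2s}\cY_j(\phi-p)\lesssim D.
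\]
Thus $|N(\phi-p)|^2_{L^2_{\nu/2}}\lesssim D$. Outside $\BB_1$ we have $N\sim\mu^{1/2}$, and $\cP$ is finite dimensional. Hence $|Np|_{L^2}$ controls the coefficients of $p$ and the norms $|Np|_{L^2_{\pm\nu/2}}$, uniformly in $\rho$. By orthogonality,
\[
|Np|^2_{L^2}=-\langle N(\phi-p),Np\rangle\lesssim D^{1/2}|Np|_{L^2}.
\]
We conclude that
\begin{equation}\label{L2gap}
|f|^2_{L^2_{\nu/2}}+|\mu^{1/2}\phi|^2_{\LL}+a_J^2+|b_0|^2+c_0^2\lesssim D.
\end{equation}

\smallskip\noindent{\it Step 2: The linear parts.}
Fix $j$, and let $r=r_j$ and $\psi=\phi-p_j$. From $\int Nvf\dd v=0$ and parity,
\[
\frac{b_j}3\int_{|v|>r}N^2|v|^2\dd v=-\int_{|v|>r}N^2v\psi\dd v-\int_{\BB_r}Nvf\dd v.
\]
The integral on the left is $\gtrsim1$. By \eqref{L2gap}, the square of the last integral is $\lesssim D\int_{\BB_r}|v|^{-2}\dd v\lesssim rD$. The remaining integral involves only the harmonics of degree one, and
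\begin{equation}\label{degree1}
\cA_r(\psi)\ge r^{1-2s}\sum_m\int_{r^2}^\infty E^{-1}\psi_1^m(E)^2\omega(E)\dd E.
\end{equation}
The Cauchy--Schwarz inequality gives
\[
\Big|\int_{|v|>r}N^2v\psi\dd v\Big|^2\lesssim\sum_m\Big(\int_{r^2}^\infty N^2E\,|\psi_1^m|\dd E\Big)^2\lesssim r^{2s-1}\cA_r(\psi)\int_0^\infty\frac{N^4E^3}{\omega(E)}\dd E,
\]
where $N$ is evaluated at $|v|^2=E$. The last integrand decays exponentially at infinity and is $O(E^{(1-\nu)/2})$ near zero. As $\nu<3$, the integral is bounded uniformly in $\rho$. Therefore
\[
\sum_jr_j^{1-2s}|b_j|^2\lesssim\sum_j\big(\cA_{r_j}(\phi-p_j)+r_j^{2-2s}D\big)\lesssim D.
\]
Together with \eqref{pj}, \eqref{Yp}, \eqref{abc} and \eqref{L2gap}, this shows $\sum_j\cY_j(\phi-a_J)\lesssim D$. By Lemma \ref{norm},
\begin{equation}\label{modN}
|f-a_JN|^2_{\LL}\lesssim D.
\end{equation}

\smallskip\noindent{\it Step 3: The constant part.}
Since $f\perp N$ and $\int N^2\dd v\sim\eps^{-1}$, we have
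\[
|a_J|\lesssim\eps\Big|\int N^2(\phi-a_J)\dd v\Big|.
\]
By \eqref{L2gap}, the region $|v|\ge1$ contributes $O(D^{1/2})$ to the integral. Divide $\BB_1$ into the sets $\BB_{r_j}\setminus\BB_{r_{j+1}}$ for $j<J$, and $\BB_{r_J}$. On the $j$-th set, $N\sim r_j^{-2}$ and
\[
\phi-a_J=(\phi-p_j)+(a_j-a_J)+b_j\cdot v+c_j|v|^2.
\]
The linear term integrates to zero. So this set contributes at most a constant times
\[
r_j^{s-1/2}\cY_j(\phi-p_j)^{1/2}+r_j^{-1}|a_j-a_J|+r_j|c_j|.
\]
Also $\sum_jr_j|c_j|\lesssim|c_0|+\sum_{j\ge1}r_j|c_j-c_{j-1}|$. Apply the Cauchy--Schwarz inequality to the three sums, using \eqref{pj}, \eqref{abc} and \eqref{incr} respectively. Each is $O(\Sigma^{1/2}D^{1/2})$, so $a_J^2\lesssim\eps^2\Sigma D$. Now \eqref{modN} and $|N|^2_{\LL}\sim\eps^{-1-2s}$ yield
\[
|f|^2_{\LL}\lesssim(1+\eps^{1-2s}\Sigma)D.
\]
By \eqref{form} and \eqref{hSigma}, this is the lower bound in \eqref{sharp}.
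\end{proof}

\subsection{Upper bound}

\begin{proof}[Proof of Theorem \ref{main}, continued]
Let $f=N\phi\perp N\cP$, and take $p=0$ in every term of \eqref{multi}. The first term is $\lesssim|f|^2_{\LL}$. Since $\tau^{\nu-2}\lesssim\tau^{-1-2\kappa}$ on $(0,2)$, Lemma \ref{norm} gives
\[
\sum_j\cB_{r_j}(\phi)\le\beta_J\sum_j\cY_j(\phi)\lesssim\eps^{-2\kappa}|f|^2_{\LL}.
\]

For an interval $I\subset[r^2,\infty)$, let $Q_r(\psi;I)$ be the part of $\cA_r(\psi)+\cR_r(\psi)$ with $E\in I$. The function $r\mapsto r^{-2s}\Theta(r\xi)$ is nondecreasing. Hence
\begin{equation}\label{mono}
Q_r(\psi;I)\le\frac Rr\,Q_R(\psi;I)\qquad\text{if }r\le R\le1\text{ and }I\subset[R^2,\infty).
\end{equation}
Lemmas \ref{far} and \ref{classical} give
\begin{equation}\label{unit}
Q_1(\psi;[1,\infty))\lesssim\cD_0(\psi)+[\psi]^2_{\BB_5}\lesssim|\mu^{1/2}\psi|^2_{\LL}.
\end{equation}
Let $\eta\in C_c^\infty(\BB_4)$ be radial and equal to one on $\BB_3$. For $R=r_i$, scaling and \eqref{unit} show that
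\[
Q_R(\phi;[R^2,4R^2])\sim R^{\gamma-2}Q_1\big(\eta\,\phi(R\,\cdot);[1,4]\big)\lesssim R^\nu\cY_i(\phi).
\]
Split $[r_j^2,\infty)$ into $[1,\infty)$ and the intervals $[r_i^2,4r_i^2]$ with $1\le i\le j$. By \eqref{mono} and Lemma \ref{norm},
\[
\cA_{r_j}(\phi)+\cR_{r_j}(\phi)\lesssim r_j^{-1}\Big(|\mu^{1/2}\phi|^2_{\LL}+\sum_{i=1}^jr_i^\nu\cY_i(\phi)\Big)\lesssim r_j^{-2\kappa}|f|^2_{\LL}.
\]
Summing over $j$ gives $\cD_\rho(\phi)\lesssim\eps^{-2\kappa}|f|^2_{\LL}$, which is the upper bound in \eqref{sharp}.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{main}, concluded]
Fix a nonzero function $0\le\chi\in C_c^\infty(\frac12,1)$.

\smallskip\noindent{\it The supremum.}
For $R\in\{1,r_J\}$, take
\[
l=2R/r_J\ge2,\qquad\phi=\chi\Big(\frac{|v|}{2R}\Big)Y_l^0\Big(\frac v{|v|}\Big),\qquad f=N\phi.
\]
Then $f\perp N\cP$, $|f|^2_{L^2}\sim R^{-1}$ and $|f|^2_{H^1}\lesssim R^{-1}\eps^{-2}$. As $f$ is supported in $\BB_2$, interpolation gives $|f|^2_{\LL}\lesssim R^{-1}\eps^{-2s}$. Elements of $\cP$ have no harmonic of degree $l$, so Theorem \ref{exact} yields
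\[
\cD_\rho(\phi)\gtrsim\cA_{r_J}(\phi)\sim\eps^{-1-2s}R^{\nu-1}\gtrsim\eps^{-1}R^\nu|f|^2_{\LL}.
\]
Choose $R=1$ if $\nu\ge0$ and $R=r_J$ otherwise. Then $\eps^{-1}R^\nu\sim\eps^{-2\kappa}$, as required.

\smallskip\noindent{\it The infimum.}
Consider the radial function $\phi=\sum_{i=0}^J\alpha_i\chi(|v|/r_i)$, whose summands have disjoint supports. We claim that
\begin{equation}\label{test}
\cD_\rho(\phi)\lesssim\sum_i\beta_ir_i^{-1-2s}\alpha_i^2.
\end{equation}
The fundamental theorem of calculus gives, for any $\psi$,
\begin{equation}\label{gradient}
[\psi]^2_{\BB_{5r}}\lesssim r^{2-2s}|\nabla\psi|^2_{L^2(\BB_{5r})},\qquad\cR_r(\psi)\lesssim r^{3-2s}\sum_{l,m}\int_{r^2}^\infty|\partial_E\psi_l^m|^2\omega\dd E.
\end{equation}
In our case $\cA_r(\phi)=0$ and $|\mu^{1/2}\phi|^2_{\LL}\lesssim|\phi|_{H^1}^2\lesssim\sum_ir_i\alpha_i^2$, while
\[
\cB_{r_j}(\phi)\lesssim\beta_jr_j^{-2-2s}\sum_{r_i\le10r_j}r_i\alpha_i^2,\qquad\cR_{r_j}(\phi)\lesssim r_j^{3-2s}\sum_{r_i\ge r_j}r_i^{\nu-5}\alpha_i^2.
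\]
Sum over $j$ and use $r_i^{\nu-1}\lesssim\beta_i$. Theorem \ref{exact} then gives \eqref{test}.

Let $f=(\mathbb I-\mathbb P_\rho)(N\phi)=N(\phi-a-c|v|^2)$. We make two choices of the coefficients. First, take $\alpha_0=1$ and all other $\alpha_i$ zero. Then $\cD_\rho(\phi)\lesssim1$ and $|f|_{\LL}\gtrsim\inf_{p\in\cP}|\phi-p|_{L^2(\BB_1)}\gtrsim1$.

Second, take $\alpha_i=r_i^{2s}/\beta_i$. Then
\[
\cD_\rho(\phi)\lesssim\Sigma,\qquad\int N^2\phi\dd v\sim\sum_ir_i^{-1}\alpha_i=\Sigma.
\]
With $m_k=\int N^2|v|^k\dd v$, the orthogonality conditions give
\[
a\Big(m_0-\frac{m_2^2}{m_4}\Big)=\int N^2\phi\Big(1-\frac{m_2}{m_4}|v|^2\Big)\dd v.
\]
From $N^2=\sum_{k\ge1}k\rho^{k-1}\mu^k$ we compute
\[
\frac{m_2}{m_4}=\frac{\sum_{k\ge1}\rho^{k-1}k^{-3/2}}{5\sum_{k\ge1}\rho^{k-1}k^{-5/2}}\le\frac15\sum_{k\ge1}k^{-3/2}<\frac35.
\]
The function $\phi\ge0$ is supported in $\BB_1$, and $0<m_0-m_2^2/m_4\lesssim\eps^{-1}$. Hence $a\gtrsim\eps\Sigma$. Since $\phi=0$ on $\BB_{r_J/2}$, Lemma \ref{norm} shows that
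\[
|f|^2_{\LL}\gtrsim r_J^{-4-2s}\int_{\BB_{r_J/2}}(a+c|v|^2)^2\dd v\gtrsim\eps^{-1-2s}a^2\gtrsim\eps^{1-2s}\Sigma^2.
\]
For one of the two choices, therefore,
\[
\cD_\rho(f/N)=\cD_\rho(\phi)\lesssim(1+\eps^{1-2s}\Sigma)^{-1}|f|^2_{\LL}.
\]
By \eqref{hSigma}, the theorem is proved.
\end{proof}

\section{Proof of Corollary \ref{single}}\label{sec4}

\begin{proof}
The bound $\lesssim$ in \eqref{onep} always holds by Theorem \ref{exact}, so only the reverse bound is in question. The definitions, \eqref{beta} and \eqref{gradient} give
\begin{equation}\label{normp}
\|a+b\cdot v+c|v|^2\|^2_{r_j}\sim w_j(|b|^2+r_j^2c^2),\qquad w_j:=\beta_jr_j^{1-2s}.
\end{equation}
Here $w_j\sim r_j^{\min\{\gamma,1-2s\}}$, with an extra factor $j+1$ when $\nu=1$.

\smallskip\noindent{\it The non-exceptional cases.}
Let $p_j=a_j+b_j\cdot v+c_j|v|^2$ be as in Lemma \ref{lower}. It suffices to find $b$ and $c$ such that
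\begin{equation}\label{bc}
\sum_jw_j\big(|b_j-b|^2+r_j^2|c_j-c|^2\big)\lesssim\cD_\rho(\phi).
\end{equation}
Indeed, by \eqref{pj} and \eqref{normp}, we can then take $p=a_0+b\cdot v+c|v|^2$ in \eqref{onep}.

Estimate \eqref{incr} did not use orthogonality, so it is available here. Together with \eqref{hardy}, it provides $c$ whenever $\gamma\ne-2$, and $b$ whenever $\min\{\gamma,1-2s\}\ne0$.

It remains to find $b$ when $s=\frac12$ and $\gamma\ge0$. In this case \eqref{degree1} and \eqref{beta} give
\[
\beta_{\min\{j,k\}}|b_j-b_k|^2\lesssim\cA_{r_j}(\phi-p_j)+\cA_{r_k}(\phi-p_k).
\]
By \eqref{pj}, some $k\in[J/2,J]$ satisfies $\cA_{r_k}(\phi-p_k)\lesssim\cD_\rho(\phi)/J$. Since $\beta_j\sim j+1$ or $\beta_j\sim1$, we have $w_j=\beta_j\lesssim\beta_{\min\{j,k\}}$ for all $j\le J$. Summing over $j$ gives \eqref{bc} with $b=b_k$.

\smallskip\noindent{\it The exceptional cases.}
Let $q=|v|^2$ if $\gamma=-2$, and let $q=v_1$ if $\gamma=0$ and $s<\frac12$. In both cases $\nu<1$, and the degree $d$ of $q$ satisfies $\gamma-2+2d=0$. Take $\phi=q\log(\eps^2+|v|^2)$. Then $|\mu^{1/2}\phi|_{\LL}\lesssim1$ and
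\[
(\phi-q\log r_j^2)(r_jv)=r_j^d\,q(v)\log\big((\eps/r_j)^2+|v|^2\big),\qquad\eps/r_j\le2.
\]
We have $\beta_j\sim r_j^{\nu-1}$ and $\omega(E)\lesssim E^{(\nu-3)/2}$. Scaling and \eqref{gradient} therefore give
\[
\|\phi-q\log r_j^2\|^2_{r_j}\lesssim r_j^{\gamma-2+2d}\Big(1+\int_1^\infty E^{\frac{\nu-3}2}\log^2(4+E)\dd E\Big)\lesssim1.
\]
So $\cD_\rho(\phi)\lesssim J$ by Theorem \ref{exact}. On the other hand, let $p\in\cP$, and let $\lambda$ be the coefficient of $q$ in $p$. By \eqref{normp},
\[
J^3\lesssim\sum_j|\lambda-\log r_j^2|^2\lesssim J+\sum_j\|\phi-p\|^2_{r_j}.
\]
Hence \eqref{onep} fails as $\rho\to1$.
\end{proof}

\end{document}
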